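# Exact solution of the initial-value problem and soliton resolution in the self-consistent matrix Bogoliubov–de Gennes systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial-value problem of the one-dimensional matrix Bogoliubov–de Gennes equation coupled to the renormalized gap equation, without assuming that the potential is static or reflectionless. The gap equation turns out to be a Lax equation for the triangular part of the density matrix. The inverse scattering theory of this operator reduces the dynamics to a linear Gelfand–Levitan–Marchenko equation whose kernel evolves freely. We then prove soliton resolution: apart from two massless chiral waves, every regular, exponentially localized excitation approaches a reflectionless multi-soliton solution along each ray, together with the self-consistent filling of its bound states. No smallness or spectral assumption is made. As a consequence, all localized breathers are multi-soliton potentials. The results include the large-$N$ Gross–Neveu and Nambu–Jona-Lasinio models.

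## 1. Introduction

In the mean-field theory of fermionic condensates, quasiparticles obey the Bogoliubov–de Gennes (BdG) equation and determine their own potential through the gap equation [1]. In one dimension the same system governs Peierls chains [2] and the large-$N$ Gross–Neveu (GN) and Nambu–Jona-Lasinio (NJL) models [3]. Its static solitons have long been studied by the inverse scattering theory (IST) [4–6].

For matrix order parameters, Takahashi [7] classified the static solutions over a filled Dirac sea and proved that they are reflectionless. Time-dependent reflectionless solutions were constructed from an ansatz by Dunne and Thies [8] and extended to matrices in Refs. [9,10]. The remaining case, time-dependent with finite reflection, is left open in Ref. [7] (Fig. 1 and Sec. 6) and in Ref. [9] (Sec. II G). The obstacle is that the BdG Hamiltonian is not isospectral in time, so its scattering data do not linearize the motion. Integrability is known for spatially uniform pairing dynamics [11] and for finitely many classical spinors [12], and there are algebro-geometric self-consistent potentials [13]. To our knowledge, these methods have not solved the inhomogeneous problem with a Dirac sea.

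In this paper we use a different spectral problem. If $\gamma$ is the density matrix and $g$ the coupling constant, the operator formally given by
$$B(x,y)=\frac{\pi}{g}\,\sigma_3\,\delta(x-y)-2\pi i\,\theta(x-y)\,\gamma(x,y)$$
is finite after renormalization, and the gap equation says precisely that it evolves by conjugation with the BdG propagator. We obtain two main results.

- **Theorem 1** gives the solution for an arbitrary regular initial state in terms of linear equations.
- **Theorem 2** shows that the solutions of Refs. [8,9], with their multiple-pole versions, describe the long-time behavior of every localized state.

Thus the reflectionless property, which is necessary in the static problem, can fail in the dynamics but is restored as $t\to\infty$.

Several ingredients come from earlier work. The operator $B$ is a one-body analog of the renormalized nonlocal charge [14], and it has the form of Livšic's triangular model. We use the factorization theory of Volterra operators [15], the dressing method [16], and ideas from the IST of the nonstationary Dirac equation [17]. The linearization resembles the QR solution of the Toda lattice [18]. Soliton resolution has recently been derived from an explicit formula for the Benjamin–Ono equation [19]. Our proof is instead a variational argument of the kind used in prediction theory [20].

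The paper is organized as follows. Section 2 formulates the problem and derives the Lax equation. Section 3 develops the IST of $B$ and proves Theorem 1. Section 4 proves Theorem 2. Section 5 treats breathers, solitonless solutions and the GN model, and Sec. 6 is a summary. Appendices A and B contain an operator estimate and the uniqueness proof.

## 2. Gap equation

### 2.1 Notations and the uniform system

Let $\mathfrak H=L^2(\mathbb R;\mathbb C^{2d})$, $P=-i\partial_x$ and $\langle k\rangle=(1+|k|^2)^{1/2}$. The Pauli matrices $\sigma_i$ have $d\times d$ blocks. We write $\chi_x$ and $\bar\chi_x$ for the projections onto $L^2(-\infty,x)$ and $L^2(x,\infty)$. Operators are identified with their kernels, and $\|\cdot\|_2$ is the Hilbert–Schmidt (HS) norm.

An operator is *lower triangular* if its kernel vanishes for $y>x$. Restriction to a square $I\times I$ is multiplicative on such operators. A *Volterra operator* means a lower triangular HS operator. If $K$ is Volterra, so is $(1+K)^{-1}-1$ [15]. A hermitian Volterra operator is zero, and so is a compact multiplication operator.

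Put $T[x](r)=T(x,x-r)$. Let $\mathcal B$ be the space of operators for which $[P,T]$ and $T\langle P\rangle^{1/4}$ are HS, or equivalently
$$T[x](r)\in H^1_xL^2_r\cap L^2_xH^{1/4}_r. \tag{2.1}$$
This space is closed under products and adjoints. Taking the lower triangular part is bounded on $\mathcal B$, because multiplication by $\theta(r)$ is bounded on $H^{1/4}$.

The uniform system is $\mathcal L_0=\sigma_3P+m\sigma_1$ with $m>0$. Its eigenfunctions are
$$\Phi(x,s)=\begin{pmatrix}I_d\\ s^{-1}I_d\end{pmatrix}e^{ik(s)x},\qquad k(s)=\frac m2(s-s^{-1}),\qquad \epsilon(s)=\frac m2(s+s^{-1}). \tag{2.2}$$
The map $f\mapsto (m/4\pi)^{1/2}\int\Phi(x,s)^\dagger f(x)\,dx$ is unitary onto $L^2(\mathbb R;\mathbb C^d)$. It sends $L^2(0,\infty)$ and $L^2(-\infty,0)$ into, and hence onto, the Hardy spaces of the lower and upper half-planes $\mathbb C_\mp$. Bounded operators commuting with $P$ and $\mathcal L_0$ become $d\times d$ matrix functions of $s$, which we call *multipliers*. A multiplier is lower triangular exactly when it lies in $H^\infty(\mathbb C_-)$.

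Let $\ell(r)=\mathrm K_0(m|r|)$, where $\mathrm K_0$ is the Macdonald function. The projection onto the negative spectrum of $\mathcal L_0$ is the convolution operator $\gamma_0=\frac12-\frac1{2\pi}\mathcal L_0\ell$.

### 2.2 Initial-value problem

A *state* is a hermitian kernel $\gamma=\gamma_0+Q$ with $Q$ locally square integrable. The Pauli condition $0\le\gamma\le1$ is preserved in time, and we never need it. Let
$$\mathcal L=\sigma_3P+M,\qquad M=\begin{pmatrix}0&\Delta(x,t)\\ \Delta(x,t)^\dagger&0\end{pmatrix},\qquad \Delta,\ \partial_x\Delta\in L^2_{\rm loc}(\mathbb R^2), \tag{2.3}$$
and let $U(t)$ be the propagator of the BdG equation $i\partial_tw=\mathcal Lw$. Then $\gamma(t)=U(t)\gamma U(t)^\dagger$ is again a state (Appendix B).

We regularize the non-symmetric gap equation $-\Delta/g=2\gamma_{12}(x,x)$ of Refs. [7,9] by point splitting. The pair $(\Delta,\gamma(t))$ is a *solution* if
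$$\lim_{r\to0}\Big[\,2\gamma_{12}\big(x+\tfrac r2,x-\tfrac r2,t\big)+\frac{\ell(r)}{\pi}\,\Delta(x,t)\Big]=0 \tag{2.4}$$
as a distribution in $(x,t)$. Setting $1/g=\ell(r)/\pi$ is the usual renormalization $m=2k_ce^{-\pi/g}$ with $k_c\propto1/|r|$. The restriction to a fixed $r\ne0$ makes sense because the BdG equation gives $(\partial_t+2\partial_r)\gamma_{12}\in L^1_{\rm loc}$ there. For $d=1$ this is the time-dependent Hartree–Fock problem of the NJL model.

We call a state *localized* if $Q_{11}$ and $Q_{22}$ are continuous, and $q(x,r)=Q(x,x-r)$ is smooth for $r>0$ with
$$|\partial_x^a\partial_r^lq|+|\partial_x^a\partial_r^{l+1}\{\sigma_3,q\}|\le c_a\,r^{-l-1/10}e^{-\mu(|x|+r)}\qquad(a\ge0,\ l=0,1) \tag{2.5}$$
for some $\mu>0$. We call it *regular* if these bounds hold on bounded sets.

Every smooth $Q$ that decays exponentially with all its derivatives is localized, whatever its size. Condition (2.5) also allows the logarithmic singularity of $Q_{12}$ produced by a non-uniform initial gap. Regular states need not decay, and they include the normal state and the uniform thermal states.

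### 2.3 The gap equation as a Lax equation

Define
$$B_0=-\frac{i\pi}2+i\mathcal L_0(\theta\ell),\qquad B=B_0-2\pi i\,\theta(x-y)\,Q(x,y). \tag{2.6}$$
The *Lax operator* $B$ is the unique lower triangular kernel such that $B-B_0$ is locally square integrable and
$$B-B^\dagger=-2\pi i\,\gamma. \tag{2.7}$$
We have
$$\int_0^\infty\ell(r)e^{-ikr}dr=\frac{\pi/2-i\operatorname{arsinh}(k/m)}{\sqrt{k^2+m^2}} .$$
Hence $B_0$ is multiplication by $\log s$ with $-\pi\le\arg s\le0$, and
$$m\sinh B_0=P,\qquad m\cosh B_0=\mathcal L_0. \tag{2.8}$$

Let $B(t)$ be the Lax operator of $\gamma(t)$. We claim that **the gap equation (2.4) is equivalent to**
$$i\partial_tB=[\mathcal L,B]. \tag{2.9}$$
Indeed, $B$ is the limit as $\varepsilon\downarrow0$ of
$$B_\varepsilon=-\frac{i\pi}2-2\pi i\,\theta(x-y-\varepsilon)\,\gamma+\ell(\varepsilon)\,\sigma_3\,\delta(x-y-\varepsilon).$$
Using $i\partial_t\gamma=[\mathcal L,\gamma]$ and $\{\sigma_3,M\}=0$, we find
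$$i\partial_tB_\varepsilon-[\mathcal L,B_\varepsilon]=\delta(x-y-\varepsilon)\Big(2\pi[\sigma_3,\gamma(x,y)]+\ell(\varepsilon)\,\sigma_3\big(M(x)+M(y)\big)\Big). \tag{2.10}$$
The left-hand side tends to $i\partial_tB-[\mathcal L,B]$. Replacing $M(x)$ and $M(y)$ by the midpoint value costs $O(\varepsilon\log\varepsilon)$ in $L^2_{\rm loc}$. The two blocks of the bracket are then multiples of the expression in (2.4) at $r=\varepsilon$ and of its adjoint at $r=-\varepsilon$. This proves the claim.

By Appendix B, Eq. (2.9) is in turn equivalent to
$$B(t)=U(t)B(0)U(t)^\dagger, \tag{2.11}$$
as forms on compactly supported $H^1$ functions.

Let $\Gamma=\operatorname{diag}(\Gamma_1(x-t),\Gamma_2(x+t))$ be smooth and unitary. Then $\Gamma B_0\Gamma^\dagger-B_0$ is lower triangular and locally square integrable. Therefore the *chiral rotation*
$$(\Delta,\gamma,B)\mapsto(\Gamma_1\Delta\Gamma_2^\dagger,\ \Gamma\gamma\Gamma^\dagger,\ \Gamma B\Gamma^\dagger) \tag{2.12}$$
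maps solutions to solutions. All results below thus extend to states that become localized after such a rotation. This is how unequal unitary backgrounds at $x=\pm\infty$ are included.

## 3. Inverse scattering theory

In Subsecs. 3.1–3.3 we fix a localized state.

### 3.1 Separation of the chiral waves

Define unitary matrices by
$$\Gamma_1'=2\pi i\,Q_{11}(x,x)\,\Gamma_1,\qquad \Gamma_2'=-2\pi i\,Q_{22}(x,x)\,\Gamma_2,\qquad \Gamma_i(-\infty)=I_d. \tag{3.1}$$
Put $\Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2)$ and $\Gamma_\infty=\Gamma(+\infty)$. We work with the rotated state $\gamma^\circ=\Gamma^\dagger\gamma\Gamma$ and its Lax operator $B^\circ=\Gamma^\dagger B\Gamma$.

In Appendix A we construct $m\sinh B^\circ$, show that it commutes with $B^\circ$, and prove that
$$m\sinh B^\circ=P+V,\qquad \int e^{2\eta|x|}\,\|V[x]\|_*^2\,dx<\infty \tag{3.2}$$
for some $\eta>0$. Here $V$ is Volterra and $\|f\|_*=\|f\|_{H^{1/4}}+\|e^{\eta|r|}f\|_{L^1}$. The same bound holds for $V^\dagger$.

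### 3.2 Jost operators and the matrix $A(s)$

We look for a lower triangular $\mathcal K=1+K$ with $(P+V)\mathcal K=\mathcal KP$, normalized at $-\infty$. This condition reads
$$K[x]=-i\int_{-\infty}^x dz\,\Big(V[z]+\int_0^\infty dr'\,V[z](r')\,K[z-r'](\,\cdot-r')\Big). \tag{3.3}$$
The $\nu$-th term of the iteration is bounded in $\|\cdot\|_*$ by $(\int\|V[z]\|_*dz)^\nu/\nu!$. Hence the solution exists, and $K[x]$ tends exponentially to $0$ as $x\to-\infty$ and to a limit $K[\infty]$ as $x\to+\infty$.

It follows that $\mathcal K$ is bounded on $\mathfrak H$ and on $H^1$. Moreover, $\phi K\in\mathcal B$ for every smooth step function $\phi$ vanishing near $+\infty$. In particular, $\mathcal K$ is invertible on every left half-line, and $\mathcal K^{-1}$ always means this inverse. The functions $\mathcal K\Phi(\cdot,s)$ are the Jost functions of $B^\circ$, because
$$B^\circ\mathcal K=\mathcal KB_0. \tag{3.4}$$
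To prove (3.4), consider
$$\mathcal K^{-1}B^\circ\mathcal K-B_0=\mathcal K^{-1}\big([B_0,K]+(B^\circ-B_0)\mathcal K\big).$$
This kernel is square integrable on each quadrant $(-\infty,R)^2$. It commutes with $P$, since $B^\circ$ commutes with $P+V$. It therefore depends only on $x-y$, so it vanishes.

The mirror construction for $P+V^\dagger$ gives a bounded lower triangular $\mathcal J$ with $\mathcal J(P+V)=P\mathcal J$, normalized to $\Gamma_\infty$ at $+\infty$. The product
$$A=\mathcal J\mathcal K \tag{3.5}$$
commutes with $P$. Translating to $+\infty$ shows that $\Gamma_\infty^\dagger A-1$ is convolution with $K[\infty]$. Translating to $-\infty$ identifies the limit of $\mathcal J$ there with $A$. Thus
$$\mathcal K=\chi_0+\bar\chi_0\Gamma_\infty^\dagger A+Z,\qquad \mathcal J^\dagger=\bar\chi_0\Gamma_\infty^\dagger+\chi_0A^\dagger+Z', \tag{3.6}$$
where $Z\langle P\rangle^{1/4}$ and $Z'\langle P\rangle^{1/4}$ are HS.

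Translating $B\Gamma\mathcal K=\Gamma\mathcal KB_0$ to $+\infty$ gives $[B_0,A]=0$. By (2.8), $A$ is a multiplier $A(s)\in H^\infty(\mathbb C_-)$. Its $2d\times2d$ Fourier symbol is analytic for $\operatorname{Im}k<\eta$, tends to $\Gamma_\infty$ at infinity, and has determinant $\det A(s)\det A(-1/s)$. So $\det A$ is analytic across $\mathbb R\setminus\{0\}$ and is bounded away from zero near $0$ and $\infty$.

Consequently $\det A$ has finitely many zeros $\zeta_1,\dots,\zeta_n$ in $\mathbb C_-$ and finitely many real zeros $\xi_a$, all counted with multiplicity. We do not exclude real zeros. To handle them, put
$$\psi_l(s)=\prod_a\frac{s-\xi_a}{s-\xi_a-i/l}. \tag{3.7}$$
These scalar multipliers are lower triangular and tend strongly to $1$ as $l\to\infty$. Each $\psi_lA^{-1}$ is bounded on $\mathbb R$.

### 3.3 Bound states

Let $\mathcal W$ be the space of solutions of $Aw=0$ that are square integrable on left half-lines. The inner factor of $\det A$ is a Blaschke product of degree $n$. By the Beurling–Lax theorem [20], the closure of $A^\dagger L^2(-\infty,0)$ therefore has codimension $n$ in $L^2(-\infty,0)$. Its orthogonal complement consists of combinations of the columns of $\partial_s^a\Phi(x,\zeta_i)$. Such an exponential polynomial solves $Aw=0$ on the whole line by analyticity, and a solution vanishing on a left half-line is zero. Hence $\dim\mathcal W=n$, and multiplication by $s$ acts on $\mathcal W$ with eigenvalues $\zeta_i$.

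By (3.6), the restriction $\mathcal J_+$ of $\mathcal J$ to $L^2(0,\infty)$ is $\Gamma_\infty$ plus a Volterra operator, so it is invertible. If $w\in\mathcal W$, then $h=\mathcal Kw$ satisfies $\mathcal Jh=0$. Thus $\bar\chi_0h=-\mathcal J_+^{-1}\bar\chi_0\mathcal J\chi_0h$ is square integrable. Conversely, $\mathcal Jh=0$ implies $\mathcal K^{-1}h\in\mathcal W$. This argument and its mirror image give
$$\ker\mathcal J=\mathcal K\mathcal W,\qquad \dim\ker\mathcal J=\dim\ker\mathcal K^\dagger=n. \tag{3.8}$$
In particular, the numbers $\log\zeta_i$ are eigenvalues of $B$.

Suppose that $g_1\in\mathfrak H$ and that $g=A^\dagger g_1$ vanishes near $+\infty$. Since $\mathcal K^\dagger\mathcal J^\dagger=A^\dagger$, we have
$$(\mathcal K^\dagger)^{-1}g=\mathcal J^\dagger g_1+\tilde h,\qquad \tilde h\in\ker\mathcal K^\dagger,\qquad \langle\tilde h,\mathcal Kw\rangle=\langle g,w\rangle\quad(w\in\mathcal W). \tag{3.9}$$
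Every $g\in\psi_l^\dagger L^2(-\infty,0)$ is allowed, and these functions are dense in $L^2(-\infty,0)$. Hence the pairing between $\ker\mathcal K^\dagger$ and $\ker\mathcal J$ is nondegenerate. In particular,
$$\ker\mathcal J\cap\overline{\mathcal K\mathfrak H}=\{0\}. \tag{3.10}$$

### 3.4 Gelfand–Levitan–Marchenko equation

First let $\mathcal K=1+K$ with an arbitrary Volterra operator $K\in\mathcal B$. Define
$$1+\Omega(t)=e^{-it\mathcal L_0}\,\mathcal K^{-1}(\mathcal K^{-1})^\dagger\,e^{it\mathcal L_0}. \tag{3.11}$$
Then $\Omega(t)\in\mathcal B$ and $1+\Omega(t)\ge\|\mathcal K\|^{-2}$. The Gelfand–Levitan–Marchenko (GLM) equation is
$$K(x,y,t)+\Omega(x,y,t)+\int_{-\infty}^xdz\,K(x,z,t)\,\Omega(z,y,t)=0\qquad(y<x). \tag{3.12}$$

*Solvability.* Let $\Omega^x$ be the operator on $L^2(0,\infty)$ with kernel $\Omega(x-r',x-r,t)$. By positivity, the unique solution of (3.12) is $K[x]=-\Omega[x](1+\Omega^x)^{-1}$. Since $\|\partial_x\Omega^x\|\le\|[P,\Omega]\|$, this solution lies in $H^1_xL^2_r$. It is the lower triangular part of $-(1+K)\Omega$, so it also lies in $L^2_xH_r^{1/4}$. Thus $K(t)\in\mathcal B$.

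Put $\mathcal K(t)=1+K(t)$. Equation (3.12) says that $\mathcal K(t)(1+\Omega(t))-1$ is upper triangular. By hermiticity this is equivalent to
$$\mathcal K(t)\,(1+\Omega(t))\,\mathcal K(t)^\dagger=1. \tag{3.13}$$
In particular, $\mathcal K(0)=\mathcal K$.

*The potential.* Set
$$D(x,t)=mI_d+2iK_{12}(x,x,t), \tag{3.14}$$
where the diagonal value is defined by putting $y=x$ in (3.12). The integral term is a product of two elements of $H^1_xL^2_r$, so it lies in $H^1_x$. For the other term, the free equation gives
$$\Omega_{12}(x,x,t)=\Omega_{12}(x-t,x+t,0)-im\int_0^td\tau\,[\sigma_1,\Omega]_{12}(x-t+\tau,x+t-\tau,\tau).$$
On bounded time intervals the $L^2_{x,t}$ norm of this function is at most $c\|\Omega\|_2$, and that of its $x$-derivative is at most $c\|[P,\Omega]\|_2$. Hence $D-m\in L^2_{\rm loc}(dt;H^1)$.

The same formulae show that $K(t)$ in HS norm, and $D$ in $L^2_{\rm loc}(dt;L^1+L^2)$, depend continuously on $\Omega(0)$ in HS norm. Interpolation gives the following stability property.

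**(S)** If $\Omega_j(0)\to\Omega(0)$ in HS norm and the sequence is bounded in $\mathcal B$, then $D_j\to D$ in $L^2_{\rm loc}(dt;L^\infty)$. This applies in particular when $K_j\to K$ in the same sense.

*The BdG equation.* We claim that the propagator for the potential $D$ is
$$U(t)=\mathcal K(t)\,e^{-it\mathcal L_0}\,\mathcal K^{-1}. \tag{3.15}$$
By (S), it suffices to treat a Schwartz kernel $\Omega(0)$. Then (3.12) shows that $K(x,y,t)$ is smooth for $y\le x$, with square-integrable derivatives. Also,
$$K(x,x)=-\Omega(x,x)+\Omega[x](1+\Omega^x)^{-1}\Omega[x]^\dagger$$
is hermitian. The operator (3.15) is unitary by (3.13), so its generator is symmetric. Integration by parts gives for this generator
$$\big(i\partial_t\mathcal K(t)+\mathcal K(t)\mathcal L_0\big)\mathcal K(t)^{-1}=\mathcal L_0+i[\sigma_3,K(x,x,t)]+(\text{Volterra}).$$
The first two terms are symmetric. The last term is therefore hermitian, hence zero, and the claim follows.

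*The gap equation.* Put
$$B(t)=\mathcal K(t)B_0\mathcal K(t)^{-1}=B_0+[K(t),B_0]\,\mathcal K(t)^{-1}. \tag{3.16}$$
The last term is Volterra, because $K(t)\in\mathcal B$ and the symbol of $B_0$ grows only logarithmically. So $B(t)$ is the Lax operator of the state defined by (2.7). Equation (3.15) gives (2.11), and we have a solution. We call it the solution *generated by* $\mathcal K$.

*Half-lines.* Now suppose only that $\phi K\in\mathcal B$ for step functions $\phi$, as in Subsec. 3.2. If $\phi=1$ on $(-\infty,R)$, the quantities constructed from $\phi K$ do not depend on $\phi$ for $x,y<R-|t|$, by triangularity and finite propagation speed. Letting $R\to\infty$ extends (3.11)–(3.16) to this case, with all inverses taken on left half-lines.

### 3.5 Solution of the initial-value problem

**Theorem 1.** *Every regular initial state has exactly one solution, defined for all $t\in\mathbb R$. For a localized state it is*
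$$\Delta(x,t)=\Gamma_1(x-t)\,\big[mI_d+2iK_{12}(x,x,t)\big]\,\Gamma_2(x+t)^\dagger . \tag{3.17}$$
*Here $\Gamma$ and $\mathcal K$ are obtained from the linear equations (3.1) and (3.3), and $K(x,y,t)$ solves the GLM equation (3.12) with the freely evolving kernel (3.11). The density matrix is given by (3.16), (2.7) and (2.12).*

*For a regular state, the solution in $|x|+|t|<R$ is given by the same formulae applied to $\gamma_0+\phi Q\phi$, where $\phi\in C_c^\infty$ is real and equals $1$ on $(-R,R)$.*

*Proof.* By (3.4), the solution generated by $\mathcal K$ starts from $\gamma^\circ$. The rotation (2.12) then gives (3.17). Appendix B shows that the initial state on $(-R,R)^2$ determines the solution in $|x|+|t|<R$. This gives uniqueness, and it allows the solutions for different cutoffs $\phi$ to be patched together. ∎

### 3.6 Reflectionless solutions

Let $\mathsf s$ be an $n\times n$ matrix with eigenvalues $\zeta_i\in\mathbb C_-$. Let $p$ be a $d\times n$ matrix such that the columns of
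$$W(x,t)=\begin{pmatrix}p\\ p\,\mathsf s^{-1}\end{pmatrix}e^{i[k(\mathsf s)x-\epsilon(\mathsf s)t]} \tag{3.18}$$
are linearly independent functions of $x$. For $\Omega=WW^\dagger$, the GLM equation gives
$$K(x,y)=-W(x)\,[I_n+G(x)]^{-1}W(y)^\dagger,\qquad G(x)=\int_{-\infty}^xW^\dagger W\,dy. \tag{3.19}$$
We call the generated solution, and its constant chiral rotations, an *$n$-soliton solution with parameters $\zeta_i$*. For $n=0$ it is a uniform condensate. The velocity associated with a real or complex parameter $s$ is
$$v(s)=\frac{|s|^2-1}{|s|^2+1}. \tag{3.20}$$

The bound states $H=\mathcal KW$ are orthonormal, and $\mathcal K\mathcal K^\dagger+HH^\dagger=1$ (Ref. [9], Sec. III). Since $B\mathcal K=\mathcal KB_0$ and $BH=H\log\mathsf s$, Eq. (2.7) gives
$$\gamma=\mathcal K\gamma_0\mathcal K^\dagger+H\mathcal NH^\dagger,\qquad \mathcal N=\frac{i}{2\pi}\big(\log\mathsf s-(\log\mathsf s)^\dagger\big). \tag{3.21}$$
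For diagonalizable $\mathsf s$ these are the solutions of Refs. [8,9], and (3.21) is their filling condition [Eq. (2.20) of Ref. [9], with $s_i=1/\zeta_i$]. For $\mathsf s=e^{-i\theta}$ we recover the filling rate $\theta/\pi$.

## 4. Long-time asymptotics

### 4.1 Soliton resolution

Fix a localized state. Let $(D,\gamma^\circ(t))$ be its solution with the chiral waves removed, so that $\Delta=\Gamma_1(x-t)D\,\Gamma_2(x+t)^\dagger$. In this section $U(t)$ is the propagator for $D$.

**Theorem 2.** *Let $\zeta_1,\dots,\zeta_n$ be the zeros of $\det A$ in $\mathbb C_-$. For each $v\in[-\infty,\infty]$ there is an $n$-soliton solution $(\Delta_v,\gamma_v)$ with these parameters such that, whenever $t_j\to+\infty$ and $x_j/t_j\to v$,*
$$\int_{-L}^{L}dt\,\sup_{|x|\le L}\big|(D-\Delta_v)(x_j+x,t_j+t)\big|^2\to0, \tag{4.1}$$
$$\iint_{|x|,|y|\le L}dx\,dy\,\big|(\gamma^\circ-\gamma_v)(x_j+x,x_j+y,t_j)\big|^2\to0 \tag{4.2}$$
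*for every $L>0$.*

Every sequence $x_j/t_j$ has a subsequence with a limit in $[-\infty,\infty]$, so the theorem covers the whole line. Multiple zeros, equal velocities and real zeros of $\det A$ are all allowed. The dependence of $\Delta_v$ on $v$ expresses the shifts of positions and phases caused by the radiation.

### 4.2 Construction of the asymptotic solitons

Let $\Sigma=\{s\in\mathbb R:v(s)<v\}$, and let $\Pi$ be multiplication by its indicator function.

We use the Wiener–Masani theorem [20]: a bounded non-negative matrix function whose log-determinant is integrable against $ds/(1+s^2)$ equals $F^\dagger F$ with $F$ outer. Here outer implies that $F\in H^\infty(\mathbb C_-)$, that $F(s)$ is invertible in $\mathbb C_-$, and that $FL^2(x,\infty)$ is dense in $L^2(x,\infty)$. Choose $F$ so that
$$F^\dagger F=A^\dagger A\ \text{ on }\Sigma,\qquad F^\dagger F=I_d\ \text{ off }\Sigma. \tag{4.3}$$

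The radiation faster and slower than $v$ spans, respectively,
$$\mathcal R_+=\overline{\mathcal K(1-\Pi)\mathfrak H},\qquad \mathcal R_-=\overline{\mathcal J^\dagger\Pi\mathfrak H}.$$
These spaces satisfy the completeness relation
$$\mathcal R_-^\perp=\mathcal R_+\dotplus\ker\mathcal J. \tag{4.4}$$
The inclusion $\supset$ follows from (3.5), and the sum is direct by (3.10).

For the converse, let $\Pi\mathcal Jf=0$. Write $f=\mathcal Kf_-+f_+$ with $f_-\in L^2(-\infty,0)$ and $f_+\in L^2(0,\infty)$, and put
$$f_l=\mathcal K\psi_lf_-+\mathcal J_+^{-1}\psi_l\mathcal Jf_+,\qquad u_l=\psi_lA^{-1}\mathcal Jf.$$
Then $f_l\to f$, $\Pi u_l=0$, and $\mathcal Jf_l=\psi_l\mathcal Jf=\mathcal J\mathcal Ku_l$. So each $f_l$ lies in the closed space $\mathcal R_++\ker\mathcal J$, which proves (4.4).

Choose a basis $W'$ of $\mathcal W$ such that the components $H_v$ of $\mathcal KW'$ orthogonal to $\mathcal R_+$ are orthonormal. Then
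$$\mathfrak H=\mathcal R_+\oplus\operatorname{span}H_v\oplus\mathcal R_-. \tag{4.5}$$
Put $W=FW'$. Since each $F(\zeta_i)$ is invertible, $W$ has the form (3.18) with parameters $\zeta_i$. Let $Y(t)$ be the operator $1+K(t)$ defined by (3.19) for this $W$. We will show that $(\Delta_v,\gamma_v)$ is a constant chiral rotation of the solution generated by $Y$.

### 4.3 Proof of Theorem 2

Put $E_j=e^{i(x_jP-t_j\mathcal L_0)}$ and $U_j=e^{ix_jP}U(t_j)$. The two Jost operators seen from the point $(x_j,t_j)$ are
$$X_j=e^{ix_jP}\mathcal K(t_j)e^{-ix_jP}=U_j\mathcal KE_j^\dagger,\qquad Y_j=e^{ix_jP}Y(t_j)e^{-ix_jP}.$$
We proceed in three steps.

(I) Show that $\phi(X_j-1)\phi$ and $\phi(Y_j-1)\phi$ are bounded in $\mathcal B$ for each $\phi\in C_c^\infty$.

(II) Show that, for every $f\in\mathfrak H$ and $x\in\mathbb R$,
$$\|\chi_xX_jf\|-\|\chi_xY_jFf\|\to0. \tag{4.6}$$

(III) Identify the local limits of the two solutions.

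***Step (I):*** Define $V(t)=-[P,K(t)]\mathcal K(t)^{-1}$, which is Volterra on left half-lines. By (3.15), $P+V(t)=U(t)(P+V)U(t)^\dagger$. Hence
$$V(t)-V(t)^\dagger=U(t)(V-V^\dagger)U(t)^\dagger,$$
and $\|V(t)\|_2=\|V\|_2$. Since $\|\mathcal K(t)\|=\|\mathcal K\|$, we obtain
$$\|[P,K(t)]\|_2\le\|V\|_2\,\|\mathcal K\|. \tag{4.7}$$

Next let $\mathcal J(t)=e^{-it\mathcal L_0}\mathcal JU(t)^\dagger$. Its kernel vanishes for $y>x+2|t|$, and $\mathcal J(t)\mathcal K(t)=A$. So $\mathcal J(t)=A\mathcal K(t)^{-1}$ on left half-lines. In particular, $\mathcal J(t)^\dagger\Gamma_\infty-1$ is upper triangular and locally HS. Therefore $K(t)$ is the lower triangular part of
$$\mathcal K(t)-\mathcal J(t)^\dagger\Gamma_\infty=U(t)\big[\chi_0(1-A^\dagger A)+Z-Z'A\big]e^{it\mathcal L_0}+\mathcal J(t)^\dagger(A-\Gamma_\infty), \tag{4.8}$$
where we used (3.6).

The Fourier symbols of $1-A^\dagger A$ and $A-\Gamma_\infty$ lie in $\langle k\rangle^{-1/4}L^2$, and $\|h(P)\phi\|_2\le\|h\|_{L^2}\|\phi\|_{L^2}$ for any symbol $h$. Thus (4.8), multiplied on the right by $\langle P\rangle^{1/4}\phi(\cdot-x_j)$, has uniformly bounded HS norm. The commutator $[\phi,\langle P\rangle^{1/4}]$ is HS, so these two factors may be exchanged. Taking the lower triangular part and using (4.7) proves (I) for $X_j$.

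The kernel of $Y_j-1$ is $-W(x)[N_j+G(x)]^{-1}W(y)^\dagger$, with $W$ and $G$ taken at $t=0$ and some matrices $N_j>0$. Since $G(x)>0$, all its derivatives are locally bounded on $y\le x$, uniformly in $j$. This proves (I) for $Y_j$.

***Step (II):*** A free wave packet with real parameter $s$ disperses and travels with velocity $v(s)$. The standard stationary phase argument gives $E_j^\dagger\to0$ weakly and, for each fixed $x$,
$$E_j^\dagger\chi_xE_j\to\Pi,\qquad E_j\bar\chi_xE_j^\dagger\to\Pi\qquad\text{strongly}. \tag{4.9}$$
Together with (3.6) and (4.3), this yields
$$\|\mathcal KE_j^\dagger f\|\to\|Ff\|,\qquad \|\mathcal J^\dagger E_j^\dagger f\|^2\to\|\Pi f\|^2+\|(1-\Pi)A^\dagger f\|^2. \tag{4.10}$$
The operator $X_j$ is lower triangular, and $U_j\mathcal J^\dagger E_j^\dagger$ is upper triangular. Hence (4.9) also gives
$$\chi_xU_j\rho\to0\quad(\rho\in\mathcal R_+),\qquad \bar\chi_xU_j\rho\to0\quad(\rho\in\mathcal R_-). \tag{4.11}$$
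For the soliton solution, restricting (3.13) to $L^2(-\infty,x)$ gives
$$\|\chi_xY_jFf\|^2=\min_{c\in\mathbb C^n}\big\{\|\chi_x(Ff-E_jWc)\|^2+|c|^2\big\}. \tag{4.12}$$
We bound $\|\chi_xX_jf\|^2$ from both sides by this minimum.

*Upper bound.* Let $c_j$ be the minimizer and put $w_j=E_jW'c_j\in\mathcal W$. The minimum is at most $\|Ff\|^2$, and $\chi_xF$ is injective on $\mathcal W$. So $c_j$ and $w_j$ are bounded, and it suffices to treat subsequences along which they converge to $c$ and $w$.

Since $F$ is outer, for any $\varepsilon>0$ there is $f'\in\mathfrak H$ with
$$\chi_xf'=\chi_x(f-w),\qquad \|Ff'\|^2\le\|\chi_xF(f-w)\|^2+\varepsilon .$$
By triangularity and (4.11),
$$\chi_xX_jf=\chi_xX_j(f'+w_j)+o(1)=\chi_xU_j\big(\mathcal KE_j^\dagger f'+H_vc\big)+o(1).$$
The first vector in the last bracket tends weakly to zero. Hence (4.10) gives $\|\chi_xX_jf\|^2\le\|Ff'\|^2+|c|^2+o(1)$. Since $\varepsilon$ is arbitrary, this is the upper bound.

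*Lower bound.* Let $\mathcal E$ be the span of $\chi_xFf$ and the columns of $\chi_xW$. Put $\mathcal T=\psi_l^\dagger\mathcal E$, a finite-dimensional subspace of $L^2(-\infty,x)$. For $g\in\mathcal T$, the function $g_1=(A^\dagger)^{-1}F^\dagger g$ lies in $\mathfrak H$. By (4.3) and (4.10), $\|\mathcal J^\dagger E_j^\dagger g_1\|\to\|g\|$.

Applying (3.9) to $E_j^\dagger F^\dagger g$, we get
$$(\mathcal K^\dagger)^{-1}E_j^\dagger F^\dagger g=\mathcal J^\dagger E_j^\dagger g_1+\tilde h,\qquad c:=(\mathcal KW')^\dagger\tilde h=(E_jW)^\dagger g. \tag{4.13}$$
The operator $U_j$ maps the left-hand side to $(X_j^\dagger)^{-1}F^\dagger g$, which lies in $L^2(-\infty,x)$. Since $\tilde h\perp\mathcal R_+$, Eq. (4.5) gives $\tilde h=H_vc+\rho$ with $\rho\in\mathcal R_-$. By the nondegeneracy shown in Subsec. 3.3, $\rho$ is a fixed linear function of $c$.

Put $\varphi=\mathcal J^\dagger E_j^\dagger g_1+H_vc$ and $\alpha^2=\|g\|^2+|c|^2$. Uniformly in $g\in\mathcal T$,
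$$\|\varphi\|=\alpha+o(\alpha),\qquad \|\bar\chi_xU_j\varphi\|=\|\bar\chi_xU_j\rho\|=o(\alpha),\qquad \langle U_j\varphi,X_jf\rangle=\langle g,Ff\rangle+o(\alpha).$$
The Schwarz inequality now gives
$$\|\chi_xX_jf\|^2+o(1)\ \ge\ \sup_{g\in\mathcal T}\frac{|\langle g,Ff\rangle|^2}{\|g\|^2+|(E_jW)^\dagger g|^2}\ =\ \min_c\big\{\|\Pi_{\mathcal T}\chi_x(Ff-E_jWc)\|^2+|c|^2\big\},$$
where $\Pi_{\mathcal T}$ projects onto $\mathcal T$. All vectors $\chi_x(Ff-E_jWc)$ lie in the fixed space $\mathcal E$, on which $\Pi_{\mathcal T}\to1$ in norm as $l\to\infty$. So the right-hand side tends to (4.12) uniformly in $j$. This proves (4.6).

***Step (III):*** It suffices to prove the theorem along a subsequence of any given subsequence. By Step (I) and Rellich's theorem, we may assume that $X_j-1$ and $Y_j-1$ converge in HS norm on every bounded square. Call the limits $X-1$ and $Y_\infty-1$.

Restrict all operators to a bounded interval $I$, and put $O=Y_\infty FX^{-1}$. By (4.6), $\|\chi_xOf\|=\|\chi_xf\|$ for all $x\in I$ and $f\in L^2(I)$. Thus $O$ is an isometry commuting with every $\chi_x$, so it is multiplication by a unitary matrix function.

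The relation $F=Y_\infty^{-1}OX$ shows that $F-O$ is locally HS. This property determines $O$ from $F$ alone, so $O$ does not depend on the sequence. Since $F$ is translation invariant, $O$ is constant. Finally, $[F,\mathcal L_0]=0$ implies that the symbol of $[\sigma_3,F]$ decays like $1/k$. Hence $[\sigma_3,O]$ is locally HS and vanishes, so $O=\operatorname{diag}(O_1,O_2)$.

On every bounded interval we now have $X=O^\dagger Y_\infty F$. Since $F$ commutes with $B_0$,
$$XB_0X^{-1}=O^\dagger\,Y_\infty B_0Y_\infty^{-1}\,O. \tag{4.14}$$
Define $(\Delta_v,\gamma_v)$ as the rotation by $O^\dagger$ of the solution generated by $Y$:
$$\Delta_v=O_1^\dagger\Big(mI_d-2i\big[W(I_n+G)^{-1}W^\dagger\big]_{12}\Big)O_2. \tag{4.15}$$
By Step (I) and interpolation, the Volterra terms in (3.16) converge locally in HS norm. So (4.14) proves (4.2).

Now take $\phi=1$ on $(-3L,3L)$. By Appendix B, the solutions generated by $1+\phi(X_j-1)\phi$ and $1+\phi(Y_j-1)\phi$ agree with the two translated solutions for $|x|,|t|\le L$. Their potentials converge by (S). By (4.14) and Appendix B again, the two limits differ in this region exactly by the rotation $O^\dagger$. This proves (4.1). ∎

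## 5. Breathers, radiation, and the Gross–Neveu model

### 5.1 Exhaustiveness of the multi-soliton breathers

We first determine which solitons survive along a ray. Regard $|c|^2$ in (4.12) as a quadratic form $N_j(w)$ of $w=E_jWc\in\operatorname{span}W$. Along a subsequence, $(1+N_j)^{-1}$ converges. The minima in (4.12) then converge to the minimum for the limit form
$$N(w)=\inf_{w_j\to w}\liminf_j N_j(w_j)\in[0,\infty].$$
Let $\mathcal W_0\subset\mathcal W_1$ be the subspaces where $N$ is zero and finite, respectively. Both are invariant under $\mathsf s$, because $E_j$ commutes with $\mathsf s$. The eigenvalues of $E_j$ on $\operatorname{span}W$ have moduli $\exp[\,|\operatorname{Im}k(\zeta_i)|\,(x_j-v(\zeta_i)t_j)]$. Hence only parameters with $v(\zeta_i)=v$ occur in $\mathcal W_1/\mathcal W_0$.

By the Beurling–Lax theorem there is a unitary lower triangular multiplier $\Theta$ whose null functions are $\mathcal W_0$. It satisfies $\|\chi_x\Theta f\|=\operatorname{dist}(\chi_xf,\chi_x\mathcal W_0)$. The limit of (4.12) is therefore $\|\chi_xY'\Theta Ff\|^2$, where $Y'$ is the soliton operator built from an $N$-orthonormal basis of $\Theta\mathcal W_1\cong\mathcal W_1/\mathcal W_0$.

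Step (III) applies with $Y'$ and $\Theta F$ in place of $Y_j$ and $F$. So a subsequence of the translated solutions converges to a multi-soliton solution whose constituents all have velocity $v$. If no $\zeta_i$ has this velocity, the limit is a uniform condensate.

Now suppose that the solution of a localized state satisfies $\Delta(x+a,t+T)=\Delta(x,t)$ with $|a|<T$. Take $(x_j,t_j)=(ja,jT)$. The chiral waves tend to constants along this sequence, so **$\Delta$ is itself a multi-soliton potential**. For localized states, this extends the reflectionless theorem of Ref. [7] to all breathers and travelling waves, with no assumption on the occupation of the scattering states.

### 5.2 Solutions without solitons

If $n=0$, then $D$ tends along each ray to the constant $mO_1^\dagger O_2$. The operator $F-O$ is bounded, lower triangular and locally HS, so its symbol vanishes as $k\to-i\infty$. By (2.2), $O_1=F(-i\infty)$ and $O_2=F(-i0)$. For $d=1$, the integral formula for an outer function gives
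$$\Delta_v=m\exp\Big(\frac i\pi\int_{v(s)<v}\log|A(s)|\,\frac{ds}{s}\Big). \tag{5.1}$$

For example, let $Q=\nu ff^\dagger$, where $f$ is a normalized element of $(1-\gamma_0)C_c^\infty$ and $0<\nu\ll1$. This state obeys the Pauli condition, and $n=0$ because $A$ is close to $\Gamma_\infty$. The function (5.1) is continuous in $v$. It runs from $m$ at $v=-1$ to
$$m\,\Gamma_1(\infty)^\dagger\Gamma_2(\infty)=me^{-2\pi i\nu}$$
at $v=1$. A multi-soliton potential has only finitely many limits along the rays between its solitons. Hence there are physical self-consistent potentials outside the reflectionless class of Refs. [8,9], even after the chiral waves are removed.

### 5.3 The Gross–Neveu model

In the GN model, $d=1$, $\Delta$ is real, and only the real part of (2.4) is imposed. Let $\gamma^c=1-\sigma_3\gamma^*\sigma_3$, where $*$ conjugates the kernel. Then $\gamma_0^c=\gamma_0$ and $\gamma^c_{12}=\gamma_{12}^*$. The map $(\Delta,\gamma)\mapsto(\Delta^*,\gamma^c)$ preserves both the BdG equation and (2.4). By uniqueness, initial states with $\gamma=\gamma^c$ therefore give real $\Delta$.

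A real $\Delta$ solves the GN problem for $\gamma$ exactly when it solves (2.4) for $(\gamma+\gamma^c)/2$. Theorems 1 and 2, applied to this symmetrized state, thus give the mean field of the GN model and its long-time behavior. In this case $\Gamma=1$, so there are no chiral waves.

## 6. Summary and perspective

We have identified the gap equation with the Lax equation (2.9) and solved the initial-value problem of the self-consistent matrix BdG system [Eqs. (3.11), (3.12) and (3.17)]. For localized states we have proved that, after removal of the chiral waves, the solution approaches the multi-soliton solutions (4.15). Their parameters are determined by eigenvalues of the Lax operator of the initial state. The fractional filling (3.21), which had to be imposed in earlier constructions, is reached automatically by the dynamics.

Some questions remain. Theorem 2 assumes exponential localization and gives no rate of convergence. We have treated the non-symmetric gap equation and its GN reduction. The equations constrained by $\Delta=\pm\Delta^T$ for general $d$ are not covered, since the symmetry used for them in the static theory reverses time. Finally, Theorem 1 applies to non-decaying states, and it should be useful for inhomogeneous quenches and for the dynamics of crystalline condensates.

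## Appendix A. Construction of $m\sinh B$

Let $\hat T(k,k')=\frac1{2\pi}\iint e^{-ikx+ik'y}T(x,y)\,dx\,dy$, and fix $0<\eta_0<\min(\mu/3,m)$. We say that $T$ has *order* $a$ if $\hat T$ is analytic for $|\operatorname{Im}k|,|\operatorname{Im}k'|<\eta_0$ and satisfies there
$$|\hat T(k,k')|\le c_N\langle k-k'\rangle^{-N}\langle k'\rangle^{a}\qquad\text{for all }N.$$
The operator $C=B-B_0$ has order $-9/10$. This follows from (2.5) by splitting the $r$-integral at $1/\langle k'\rangle$ and integrating by parts. In the same strip, the explicit symbol of $B_0$ satisfies
$$\|B_0(k)\|\le\log\langle k\rangle+c,\qquad \|B_0'(k)\|\le c\langle k\rangle^{-1}. \tag{A.1}$$

Define $e^{\pm B}$ by the Dyson series
$$e^{\pm B}=\sum_{\nu\ge0}(\pm1)^\nu\int_{\alpha_i\ge0,\ \sum\alpha_i=1}e^{\pm\alpha_0B_0}\,C\,e^{\pm\alpha_1B_0}\cdots C\,e^{\pm\alpha_\nu B_0}. \tag{A.2}$$
Every term is lower triangular. The term $\nu=0$ contributes $P$ to $m\sinh B$.

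*Terms with $\nu\ge2$.* Let $p_0=k,p_1,\dots,p_\nu=k'$ be the momenta. By (A.1), the product of the exponentials is at most
$$c^\nu\max_i\langle p_i\rangle\le c'^{\,\nu}\langle k'\rangle\prod_i\langle p_i-p_{i+1}\rangle .$$
In the same way, the decay of two factors $C$ can be transferred to $k'$ at the cost of $c^\nu\prod_i\langle p_i-p_{i+1}\rangle^2$. For $N>1$ we have $\langle\cdot\rangle^{-N}*\langle\cdot\rangle^{-N}\le c_N\langle\cdot\rangle^{-N}$. So the $\nu$-th term is bounded by
$$\frac{c_N^\nu}{\nu!}\,\langle k-k'\rangle^{-N}\langle k'\rangle^{1-9/5}.$$
The sum of these terms has order $-4/5$.

*The term $\nu=1$.* By (A.1), replacing $B_0(k)$ with $B_0(k')$ produces an error of order $-9/10$. What remains is the derivative of $m\sinh$ at the matrix $B_0(k')$ in the direction $\hat C$. By (2.8), the two eigenvalues of $B_0(k')$ have the same $\sinh$ and opposite $\cosh$. This derivative is therefore
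$$\tfrac12\{\mathcal L_0(k'),\hat C\}=\tfrac{k'}2\{\sigma_3,\hat C\}+(\text{order }-9/10).$$
Integrate the first term by parts in $r$ and use the second bound in (2.5). Up to order $-9/10$, the result is multiplication by the hermitian matrix
$$\mathcal A(x)=-2\pi\operatorname{diag}\big(Q_{11}(x,x),\,-Q_{22}(x,x)\big).$$

Thus $m\sinh B=P+\mathcal A+V_0$, with $V_0$ lower triangular of order $-4/5$. Since $4/5-1/4>1/2$, Plancherel's theorem on shifted contours gives $e^{ax+br}V_0[x](r)\in L^2_xH^{1/4}_r$ for small $|a|$ and $|b|$. The same holds for $V_0^\dagger$. Equation (3.1) means $\Gamma^\dagger(P+\mathcal A)\Gamma=P$, so (3.2) holds with $V=\Gamma^\dagger V_0\Gamma$.

*Commutativity.* Replace $B_0(k)$ by zero for $|k|>\Lambda$. Then $B$ becomes bounded, (A.2) is its usual exponential, and $\sinh B$ commutes with $B$. For real momenta, the bounds above for $\nu\ge2$ and the crude order $1/10$ for $\nu=1$ are uniform in $\Lambda$. Dominated convergence gives $[B,\sinh B]=0$ on $\bigcap_NH^N$. By density this holds as a form identity on $H^1$.

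## Appendix B. Uniqueness of the solution

### B.1 The propagator

Under (2.3), the Dyson series around $e^{-it\sigma_3P}$ defines a unitary $U(t)$ with propagation speed $1$. It preserves compactly supported $H^1$ functions. The kernel of the first-order term consists of the values $-\frac i2\Delta$ and $-\frac i2\Delta^\dagger$ at the intersection of two light rays, so it is locally HS. By Duhamel's formula, $U(t)-e^{-it\sigma_3P}$ is locally HS and continuous in $t$. The same is true for $e^{-it\mathcal L_0}$. Hence $Q(t)$ is continuous in $L^2_{\rm loc}$.

Suppose that (2.9) holds. For compactly supported $f,g\in H^1$, the function $\langle g,B(t)f\rangle$ is then absolutely continuous, with derivative $-i\langle\mathcal Lg,Bf\rangle+i\langle B^\dagger g,\mathcal Lf\rangle$. Both $B(t)$ and $B(t)^\dagger$ map such functions into $L^2_{\rm loc}$, continuously in $t$. Also, $U(t)f$ is continuous in $H^1$ and absolutely continuous in $L^2$. The product rule gives $\partial_t\langle Ug,BUf\rangle=0$, which is (2.11). The converse follows by differentiation.

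### B.2 Domain of dependence

Take two solutions, unprimed and primed, whose initial states agree on $(a_-,a_+)^2$, a bounded square. We prove that $\Delta=\Delta'$ on $I_t=(a_-+|t|,a_+-|t|)$. Negative times are treated in the same way, so let $t\ge0$. Put
$$X(t)=U(t)U'(t)^\dagger,\qquad \Xi(x,t)=\chi_xX(t)\bar\chi_x .$$
We first show that $\Xi(x,t)=0$ for $x\in I_t$. Suppose this is known up to time $t_0$, as it is for $t_0=0$. Let $t_0\le t\le t_0+h$ and $x\in I_t$. By finite propagation speed, the kernel of $\Xi(x,t)$ is supported in $[x-2h,x]\times[x,x+2h]$.

*Off-diagonal blocks.* By (2.11) and triangularity, $\chi_x\big(B(t)X-XB'(t)\big)\bar\chi_x$ involves $B(0)-B'(0)$ only on $[x-t,x+t]^2$, where it vanishes. Thus
$$\chi_xB(t)\,\Xi=\Xi\,B'(t)\bar\chi_x, \tag{B.1}$$
when tested with $H^1$ functions supported on the respective sides of $x$.

Write $B(t)=-\frac{i\pi}2+\sigma_3b(P)+R(t)$, where $b(k)=ik\int_0^\infty\ell(r)e^{-ikr}dr$. The operator $R(t)$ is lower triangular and locally bounded. The off-diagonal blocks of (B.1), restricted to the rectangle above, give
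$$\|b\,\Xi_{12}+\Xi_{12}\,b\|+\|b\,\Xi_{21}+\Xi_{21}\,b\|\le c\,\|\Xi\|. \tag{B.2}$$

In the closed lower half-plane, $b(k)=\log(2ik/m)+o(1)$ as $k\to\infty$. So $T_\tau=e^{-\tau b(P)}$ is a lower triangular semigroup. Conjugation with $e^{x/2h}$ shows that its restriction to an interval of length $2h$ has norm at most $e^{1-\tau\beta}$, where
$$\beta=\inf_{k\in\mathbb R}\operatorname{Re}b\big(k-\tfrac i{2h}\big)\to\infty\qquad(h\to0).$$
Integrating $\partial_\tau(T_\tau\Xi_{12}T_\tau)$ over $\tau>0$, and likewise for $\Xi_{21}$, we obtain from (B.2)
$$\|\Xi_{12}\|+\|\Xi_{21}\|\le \frac c\beta\,\|\Xi\|. \tag{B.3}$$

*Diagonal blocks.* Integrate $i\partial_tX=\mathcal LX-X\mathcal L'$ along a right-moving light ray. Multiplication operators commute with $\chi_x$, so
$$\|\Xi_{11}(x,t)\|\le\int_{t_0}^td\tau\,\lambda(\tau)\,\|\Xi(x-t+\tau,\tau)\|. \tag{B.4}$$
Here $\lambda(\tau)$ is the supremum of $|\Delta|+|\Delta'|$ over a fixed bounded interval, and $\lambda\in L^2_{\rm loc}$ by (2.3). The left-moving ray gives the corresponding bound for $\Xi_{22}$.

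*Conclusion.* Let $z\le1$ be the supremum of $\|\Xi(x,t)\|$ over $t_0\le t\le t_0+h$ and $x\in I_t$. Equations (B.3) and (B.4) give
$$z\le c\,(\beta^{-1}+h^{1/2})\,z,$$
with $c$ uniform over the bounded region considered. Hence $z=0$ for a fixed small $h$, and iteration covers the whole region.

Exchanging the two solutions shows that $X(t)$ commutes with $\chi_x$ for all $x\in I_t$. So $X(t)$ is a multiplication operator on $L^2(I_t)$. Since $X(t)-1$ is locally HS, $X(t)=1$ there. Thus $U(t)^\dagger f=U'(t)^\dagger f$ for all $f$ supported in $I_t$. Differentiating in $t$ gives $\Delta=\Delta'$ on $I_t$, and the two states agree on $I_t\times I_t$. ∎
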